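\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\hh}{\mathrm h}
\newcommand{\one}{\mathbf 1}
\newcommand{\lec}{\lesssim}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}

\title[The inviscid limit for H\"older continuous data]{Uniform bounds and the inviscid limit with Navier boundary conditions for H\"older continuous data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the inviscid limit for the three-dimensional Navier-Stokes equations with Navier boundary conditions does not require a bounded normal derivative. For every $\alpha\in(0,1)$, we obtain a lifespan and bounds independent of the viscosity $\nu$ for data in the periodic half-space which are only $C^\alpha$ at the boundary, provided that their conormal regularity is of Gevrey class $1/(1-\alpha)$. The friction coefficient may have either sign and may be as large as $\nu^{-(1-\alpha)/2}$. The solutions converge, at the optimal rate, to a solution of the Euler equations which is unique in this class and whose vorticity may be unbounded. We also prove that the Gevrey index is sharp for every $\alpha$.
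\end{abstract}

\maketitle

\section{Introduction}

We study the limit $\nu\to0$ for the incompressible Navier-Stokes equations
\begin{equation}\label{NS}
\partial_tu^\nu-\nu\Delta u^\nu+u^\nu\cdot\nabla u^\nu+\nabla p^\nu=0,\qquad \nabla\cdot u^\nu=0
\end{equation}
in $\Omega=\TT^2\times\RR_+$, where $x=(x_\hh,z)$ and $u=(u_\hh,u_3)$, under the Navier boundary conditions
\begin{equation}\label{BC}
u^\nu_3=0,\qquad \partial_zu^\nu_\hh=2\mu u^\nu_\hh\qquad\text{on }\{z=0\}.
\end{equation}
The friction coefficient $\mu\in\RR$ may depend on $\nu$. The expected limit is a solution of the Euler equations
\begin{equation}\label{E}
\partial_tu+u\cdot\nabla u+\nabla p=0,\qquad\nabla\cdot u=0,\qquad u_3|_{z=0}=0.
\end{equation}

When $\mu$ is fixed and the Euler solution is regular, the convergence in $L^2$ was proven by Iftimie and Planas~\cite{IP}, and the boundary layer was described by Iftimie and Sueur~\cite{IS}. Masmoudi and Rousset~\cite{MR} showed that strong solutions exist on a time interval independent of $\nu$ and are bounded there in conormal Sobolev spaces. Ayd{\i}n and Kukavica~\cite{AK1} reduced the assumptions in the half-space to
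\[
u_0\in H^4_{\rm co}\cap W^{2,\infty}_{\rm co},\qquad \nabla u_0\in H^2_{\rm co}\cap L^\infty,
\]
with $H^1_{\rm co}$ in place of $H^2_{\rm co}$ if $\mu\ge0$; see \cite{A,AK2} for further reductions. More recently, Ingimarson, Kukavica, and Sammartino~\cite{IKS} proved the persistence of conormal analyticity for $H^3$ solutions of \eqref{E} and proposed developing a theory, uniform in $\nu$, in such classes.

In all these works the velocity is Lipschitz. The uniform Lipschitz bound also restricts the boundary condition, since by \eqref{BC} the vorticity on the boundary is of size $\mu$. For unbounded $\mu$, the convergence to a regular Euler flow in $L^2$ was studied in~\cite{P,WWX}. Tao, Wang, and Zhang~\cite{TWZ} justified the boundary layer expansion in two dimensions when $\mu\sim\nu^{-\sigma/2}$, with $\sigma\in(0,1]$ rational, and the datum is of Gevrey class $1/\sigma$ up to the boundary. For the no-slip condition with analytic data, see~\cite{KVW,SC}. Below the Lipschitz class, the Euler equations themselves are a difficulty. Even in the plane, the uniqueness theorem of Yudovich~\cite{Y} does not allow power singularities of the vorticity; see \cite{EMS} for a well-posed class with a point singularity and \cite{C,HQSZ} for recent work on nonuniqueness.

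In this paper, we remove the Lipschitz assumption and determine how much conormal regularity is needed in exchange. Let $\alpha\in(0,1)$ and $Z=(\partial_1,\partial_2,z\partial_z)$. Our assumptions are that, near the boundary,
\begin{equation}\label{hyp}
|Z^m\curl u_0|\le C^{m+1}(m!)^s z^{\alpha-1},\qquad |\mu|\le C\nu^{-(1-\alpha)/2},\qquad s\le\frac1{1-\alpha}.
\end{equation}
Thus $u_0$ is only $C^\alpha$. It need not belong to $H^1$ when $\alpha\le1/2$, and $\alpha$ may be smaller than the Onsager exponent $1/3$. Under \eqref{hyp}, we prove uniform bounds on a time interval independent of $\nu$ (Theorem~\ref{T1}), the well-posedness of the Euler equations, and the optimal estimate
\[
\|u^\nu-u\|_{L^p}\lec\nu^{\frac\alpha2+\frac1{2p}},\qquad 2\le p\le\infty
\]
(Theorem~\ref{T2}). If $s<1/(1-\alpha)$, the convergence holds for as long as the Euler solution stays in the class (Theorem~\ref{T3}). If $s>1/(1-\alpha)$, then not even one tangential derivative admits a uniform bound on any time interval (Theorem~\ref{T4}). The results of \cite{AK1,MR} correspond formally to $\alpha=1$, while $\alpha=0$ corresponds to analytic data and a boundary layer of Prandtl size. For smooth data, we obtain uniform bounds in the range of $\mu$ considered in~\cite{TWZ}, now in three dimensions, for every $\sigma<1$, and without constructing an expansion.

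The relation between $s$ and $\alpha$ has a simple origin. Write $\sigma=1-\alpha$. A layer at height $z$ with shear $z^{-\sigma}$ may amplify the tangential frequency $k\sim1/z$ at the rate $k^\sigma$, so a loss of $\sigma$ derivatives is to be expected. The layer created by friction has thickness $\sqrt\nu$ and shear $\mu$, and under \eqref{hyp} it obeys the same scaling. The observation that such a layer causes a fractional loss, which can be absorbed in a Gevrey class, is due to~\cite{TWZ}. There it is applied to the error in an expansion around a smooth Euler flow. Here the singular layers occur at all scales and are part of the unknown.

We now outline the proof. We work with the vorticity $\omega$ and write
\[
u\cdot\nabla=(u_\hh,u_3/z)\cdot Z,\qquad \omega\cdot\nabla u=B(\nabla_\hh u,\omega),
\]
where $B$ is bilinear. The first step is to show that the coefficients $u_3/z$ and $\nabla_\hh u$ are controlled by $z^\sigma\omega$, without a weight, with a loss of exactly $\sigma$ tangential derivatives. The second is to propagate the singular weight through the diffusion. We use a family of $L^2$ weights, one for each distance to the boundary, for which the Dirichlet Laplacian is coercive whenever $0<\sigma<1$. To obtain a Dirichlet condition, we localize the unknown $\omega_\hh-2\mu u_\hh^\perp$ of \cite{AK1,MR} to the viscous layer. The component $\omega_3$ satisfies a Robin condition, which is not compatible with these weights. We therefore remove its normal diffusion by means of $\dv\omega=0$, so that no boundary condition is needed. The loss of derivatives is absorbed by a decreasing Gevrey radius, as in~\cite{KV,TWZ}. The proof of sharpness rests on Grenier's idea~\cite{G} of rescaling an unstable shear flow; see \cite{P,QR} for its use with Navier conditions.

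We note that our data are rough only at the boundary, which is flat, and that the no-slip condition is not covered. The sharpness concerns the uniform bounds. We do not claim that the convergence fails for an individual datum when $s>1/(1-\alpha)$.

\section{Preliminaries and the Main Results}\label{sec.pre}

Let $\TT=\RR/2\pi\mathbb Z$ and $a^\perp=(-a_2,a_1)$. The fields $Z_1=\partial_1$, $Z_2=\partial_2$, and $Z_3=z\partial_z$ commute. We denote by $Z^mf$ the tensor $(Z_{i_1}\cdots Z_{i_m}f)$ and by $|Z^mf|$ its Euclidean norm. Then
\begin{equation}\label{leib}
|Z^m(fg)|\le\sum_{i=0}^m\binom mi|Z^if|\,|Z^{m-i}g|,
\qquad
Z^m\partial_z^l=\partial_z^l(Z-le_3)^m .
\end{equation}
Throughout, $\alpha\in(0,1)$, $s>1$, and
\[
\sigma=1-\alpha,\qquad w_\gamma(z)=z^\gamma+z^2,\qquad w=w_\sigma .
\]
For $\tau>0$, let $X^{\alpha,s}_\tau$ be the space of divergence-free $u\in L^2(\Omega)$, with $u_3|_{z=0}=0$, such that
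\[
\|u\|_{X^{\alpha,s}_\tau}=\sup_{m\ge0}\frac{\tau^m}{(m!)^s}\|wZ^m\curl u\|_{L^\infty}<\infty .
\]
By Proposition~\ref{P.BS} below, this norm controls $\|Z^mu\|_{L^\infty}$ for every $m$. It also gives $|\nabla u|\lec1+z^{-\sigma}$, and hence it controls the $C^\alpha$ norm. A typical element, for $\tau$ small, is $\curl(z^{1+\alpha}\Psi)$, where $\Psi$ is of Gevrey class $s$ in $\overline\Omega$ and has bounded support. On the friction coefficient we assume that
\begin{equation}\label{mu}
|\mu|\le\mu_0\nu^{-(1-\alpha)/2}.
\end{equation}
Solutions are always understood to be continuous in time with values in $L^2$.

\begin{Theorem}[Uniform bounds]\label{T1}
Let $1<s\le1/(1-\alpha)$ and $\tau_0,M_0,\mu_0>0$. There exist $T,\tau,M>0$ with the following property. If $\nu\in(0,1]$, $\mu$ satisfies \eqref{mu}, and $\|u_0\|_{X^{\alpha,s}_{\tau_0}}\le M_0$, then \eqref{NS}--\eqref{BC} has a solution $u^\nu$ on $[0,T]$ with the initial datum $u_0$ such that
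\begin{equation}\label{main1}
\sup_{[0,T]}\|u^\nu(t)\|_{X^{\alpha,s}_\tau}\le M .
\end{equation}
It is unique among Leray-Hopf solutions.
\end{Theorem}

\begin{Theorem}[Euler equations and the inviscid limit]\label{T2}
Under the same assumptions, and after reducing $T$, the Euler equations \eqref{E} have a solution $u$ with the initial datum $u_0$ which satisfies \eqref{main1}. It is the only solution which is bounded in $X^{\alpha,s}_{\tau'}$ for some $\tau'>0$. Moreover,
\begin{equation}\label{main2}
|u^\nu(x,t)-u(x,t)|\le C\nu^{\alpha/2}\Bigl(1+\frac z{\sqrt\nu}\Bigr)^{-3/4},\qquad (x,t)\in\Omega\times[0,T],
\end{equation}
where $C$ and $T$ depend only on $\alpha,s,\tau_0,M_0,\mu_0$. In particular, $\|u^\nu-u\|_{L^p}\lec\nu^{\frac\alpha2+\frac1{2p}}$ for $2\le p\le\infty$.
\end{Theorem}

These $L^p$ rates are attained. Indeed, let $\mu=0$, and let $u_0$ be a shear flow which equals $(z^\alpha,0,0)$ for $z\le1$. Then $u=u_0$, while $u^\nu_1$ solves the heat equation. Hence $u_1^\nu-u_1=(\nu t)^{\alpha/2}F(z/\sqrt{\nu t})+O(\nu)$ for $z\le1/2$, with $F$ continuous and $F(0)>0$.

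Below the critical index, the time of convergence is determined by the Euler solution.

\begin{Theorem}[Convergence on the Euler lifespan]\label{T3}
Let $0<\alpha'<\alpha<1$ and $1<s<s'\le1/(1-\alpha')$. Assume that $u$ is a solution of \eqref{E} which is bounded in $X^{\alpha,s}_{\tau_0}$ on a finite interval $[0,T_1]$. Then, for all sufficiently small $\nu$ and all $\mu$ satisfying \eqref{mu}, the solution $u^\nu$ with the same initial datum exists on $[0,T_1]$. On this interval, it is bounded in $X^{\alpha',s'}_{\tau_0}$ uniformly in $\nu$ and satisfies \eqref{main2} with $\alpha'$ in place of $\alpha$.
\end{Theorem}

For the last statement, we call a flow planar if it is independent of $x_2$ and $u_2=0$. Smooth planar data generate global solutions of both systems.

\begin{Theorem}[Sharpness of the Gevrey index]\label{T4}
Let $s\ge1/(1-\alpha)$ and $\tau_0,M_0,\mu_0>0$. There exist smooth planar data $u_{0,n}$ with $\|u_{0,n}\|_{X^{\alpha,s}_{\tau_0}}\le M_0$, a bounded sequence of times $t_n$, and numbers $\nu_n>0$ such that the corresponding solutions of \eqref{NS}--\eqref{BC} satisfy
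\[
\|\partial_1u^\nu_n(t_n)\|_{L^\infty}\to\infty\qquad\text{as }n\to\infty,
\]
uniformly in $\nu\in(0,\nu_n]$ and in $\mu$ satisfying \eqref{mu}. The same holds for the Euler solutions. If $s>1/(1-\alpha)$, then we may also arrange that $t_n\to0$ and $u_{0,n}\to0$ in $X^{\alpha,s}_{\tau_0}$.
\end{Theorem}

Thus Theorem~\ref{T1} is false for every $s>1/(1-\alpha)$. For $s=1/(1-\alpha)$, its restriction on the time is necessary, even for small planar data.

We next introduce the norms used in the proofs. A weight is a positive function $\rho(z)$ with $|z\rho'|\lec\rho$, and $\one$ denotes the constant weight. We set
\[
\|f\|_\rho=\sup_{h>0}\Bigl(\frac1h\int_{\TT^2\times(h,2h)}\rho^2|f|^2\,dx\Bigr)^{1/2},
\qquad \kappa_m=\frac{\tau^m}{(m!)^s},
\]
and
\[
\tn{f}_{\rho,\tau}=\sup_m\kappa_m\|Z^mf\|_\rho,
\qquad
\tn{f}'_{\rho,\tau}=\sup_m\frac{\kappa_m}{m+1}\|Z^mf\|_\rho .
\]
The second norm allows a loss of $1/s$ derivatives. We omit $\tau$ when it is clear from the context. In the estimates, $\tau$ ranges over a compact subset of $(0,1/2]$, on which the implicit constants may depend. They may also depend on $\mu_0$, they are locally uniform in $(\alpha,s)$, and they never depend on $\nu$. The Sobolev inequality in the variables $(x_\hh,\log z)$ gives
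\begin{equation}\label{sob}
\|\rho f\|_{L^\infty}\lec\|f\|_\rho+\|Zf\|_\rho+\|Z^2f\|_\rho .
\end{equation}
Consequently,
\begin{equation}\label{equiv}
\|u\|_{X^{\alpha,s}_{\tau/2}}\lec\tn{\curl u}_{w,\tau}\lec\|u\|_{X^{\alpha,s}_\tau}.
\end{equation}

\begin{Lemma}[Products and commutators]\label{L.prod}
For weights $\rho,\rho_1,\rho_2$, we have
\[
\tn{fg}_{\rho_1\rho_2}\lec\tn f_{\rho_1}\tn g_{\rho_2},
\qquad
\tn{fg}'_{\rho_1\rho_2}\lec\tn f'_{\rho_1}\tn g'_{\rho_2},
\]
and
\begin{equation}\label{comm}
\kappa_m\|[Z^m,b\cdot Z]f\|_\rho\lec(m+1)\tn b'_\one\tn f_\rho .
\end{equation}
\end{Lemma}

\begin{proof}
We have $\kappa_m\binom mi=\kappa_i\kappa_{m-i}\binom mi^{1-s}$, and $\binom mi\ge2^i$ for $i\le m/2$. In \eqref{leib}, we estimate the factor with $i\le m/2$ derivatives in $L^\infty$. By \eqref{sob}, this costs a fixed power of $i+1$, which is summable against $2^{-(s-1)i}$. The two product estimates follow.

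The commutator is bounded by $\sum_{i\ge1}\binom mi|Z^ib||Z^{m-i+1}f|$. The terms with $i>m/2$ are treated as above, with $f$ in $L^\infty$. For $1\le i\le m/2$, we have $\binom mi=\frac{m-i+1}{i}\binom m{i-1}\ge(m-i+1)2^{i-1}/i$, whence
\[
\kappa_m\binom mi=\frac{(m-i+1)^s}{\tau}\binom mi^{1-s}\kappa_i\kappa_{m-i+1}
\le\frac m\tau\,(i2^{1-i})^{s-1}\kappa_i\kappa_{m-i+1}.
\]
Estimating $Z^ib$ in $L^\infty$ and summing in $i$, we obtain \eqref{comm}.
\end{proof}

Let $P_N$ be the projection onto the horizontal frequencies $|k|\le N$. It commutes with $Z$ and with multiplication by functions of $z$, and it does not increase $\|\cdot\|_\rho$. We derive the a~priori estimates for the system
\begin{equation}\label{NSN}
\partial_tu-\nu\Delta u+P_N(u\cdot\nabla u)+\nabla p=0,\qquad\nabla\cdot u=0,\qquad u=P_Nu,
\end{equation}
with the boundary conditions \eqref{BC}. We call a solution regular if
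\begin{equation}\label{reg}
Z^mu\in H^1(0,1;L^2)\cap L^2(0,1;H^2),\qquad m\ge0 .
\end{equation}

\begin{Proposition}[A priori estimates]\label{P.ap}
Let $1<s\le1/\sigma$ and $\nu\in(0,1]$, and assume \eqref{mu}. Let $u$ be a regular solution of \eqref{NSN} and \eqref{BC} whose vorticity satisfies $\tn{\omega(0)}_{w,\tau_0}\le M_0$. Then $\sup_{[0,T]}\tn{\omega(t)}_{w,\tau}\le M$, where $T,\tau,M>0$ depend only on $\alpha,s,\tau_0,M_0,\mu_0$.
\end{Proposition}

In Section~\ref{sec.vel}, we estimate the velocity and the pressure in terms of the vorticity, and in Section~\ref{sec.vor}, we estimate the vorticity. Proposition~\ref{P.ap} and Theorem~\ref{T1} are proven in Section~\ref{sec.ap}, Theorems~\ref{T2} and~\ref{T3} in Section~\ref{sec.lim}, and Theorem~\ref{T4} in Section~\ref{sec.sharp}. Until Section~\ref{sec.sharp}, we assume that $s\sigma\le1$.

\section{Velocity and Pressure Estimates}\label{sec.vel}

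We have
\begin{equation}\label{dz}
\partial_zu_\hh=\nabla_\hh u_3-\omega_\hh^\perp,\qquad\partial_zu_3=-\dv_\hh u_\hh,\qquad\omega_3=\partial_1u_2-\partial_2u_1 .
\end{equation}
We insert the first two identities into $\omega\cdot\nabla u=\omega_\hh\cdot\nabla_\hh u+\omega_3\partial_zu$ and use the third in the product $\omega_3\omega_\hh^\perp$. This gives
\begin{equation}\label{struct}
u\cdot\nabla=b\cdot Z,\qquad b=(u_1,u_2,u_3/z),\qquad\omega\cdot\nabla u=B(\nabla_\hh u,\omega),
\end{equation}
where $B$ is bilinear with constant coefficients. The next statement is used with $\gamma=\sigma$ for the uniform bounds and with $\gamma=7/4$ for the convergence.

\begin{Proposition}\label{P.BS}
Let $\gamma\in\{\sigma,7/4\}$ and $\rho=w_\gamma/w$. Assume that $v\in L^2$ is divergence-free, that $v_3|_{z=0}=0$, and that $\zeta=\curl v$ satisfies $\|Z^m\zeta\|_w<\infty$ for all $m$. Then
\begin{equation}\label{BS}
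\tn v_\rho+\tn{\nabla_\hh v}'_\rho+\tn{v_3/z}'_\rho\lec\tn\zeta_{w_\gamma}.
\end{equation}
\end{Proposition}

\begin{proof}
\texttt{Step~1.} The kernels.

We expand in Fourier series in $x_\hh$. For $k=0$, we have $\hat v_3=0$ and $\hat v_\hh=\int_z^\infty\hat\zeta_\hh^\perp\,dz'$. For $k\ne0$, write $e=k/|k|$. From $-\Delta v_3=\partial_1\zeta_2-\partial_2\zeta_1$ and \eqref{dz}, we obtain
\begin{align*}
\hat v_3&=\frac i2\int_0^\infty\bigl(e^{-|k||z-z'|}-e^{-|k|(z+z')}\bigr)\,e^\perp\cdot\hat\zeta_\hh\,dz',
\qquad e\cdot\hat v_\hh=\frac i{|k|}\partial_z\hat v_3,\\
e^\perp\cdot\hat v_\hh&=\int_z^\infty e^{-|k|(z'-z)}\bigl(e\cdot\hat\zeta_\hh-i\hat\zeta_3\bigr)\,dz' .
\end{align*}
For the last formula, note that $(|k|-\partial_z)(e^\perp\cdot\hat v_\hh)=e\cdot\hat\zeta_\hh-i\hat\zeta_3$.

Let $V$ denote $\hat v$ or $\hat v_3/(|k|z)$. Substituting $z'=\lambda z$, we see that $V$ is a combination, with bounded coefficients, of the integrals $\int_0^\infty z\Phi(|k|z,\lambda)\hat\zeta(\lambda z)\,d\lambda$, where $\Phi(r,\lambda)$ is one of
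\[
\Phi_0=e^{-r|1-\lambda|}-e^{-r(1+\lambda)},\qquad\frac{\Phi_0}r,\qquad
\sgn(\lambda-1)e^{-r|1-\lambda|}+e^{-r(1+\lambda)},\qquad 1_{\lambda>1}e^{-r(\lambda-1)} .
\]
These functions are entire in $r$. The third equals $-\Phi_0$ for $\lambda<1$, and $|\Phi_0|\le2|r|\min\{1,\lambda\}e^{-|1-\lambda|\operatorname{Re}r}$ when $\operatorname{Re}r\ge0$. Therefore, all four satisfy
\[
|\Phi(r,\lambda)|\lec e^{-|r||1-\lambda|/4}\min\{1,\lambda\},\qquad|\arg r|\le\pi/3 .
\]
Since $Z_3^if(z)=\partial_a^if(e^az)|_{a=0}$, the Cauchy estimate on $|a|\le1$ and \eqref{leib} imply
\begin{equation}\label{ker}
|Z^mV(z)|\lec\sum_{i=0}^m\binom mi i!\int_0^\infty e^{-|k||z-z'|/12}\min\Bigl\{1,\frac{z'}z\Bigr\}|Z^{m-i}\hat\zeta(z')|\,dz',
\end{equation}
where $Z_1$ and $Z_2$ act as $ik_1$ and $ik_2$. This also holds for $V=\hat v$ when $k=0$. The sum in $i$ is harmless, since
\begin{equation}\label{harmless}
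\kappa_m\binom mi i!\le\tau^i\kappa_{m-i}\le2^{-i}\kappa_{m-i}.
\end{equation}

\texttt{Step~2.} A weighted bound.

Let $T_R$ be the integral operator in \eqref{ker} with $|k|$ replaced by $R$. We claim that
\begin{equation}\label{TR}
\|T_Rg\|_{z^{\gamma-\sigma}}\lec R^{\sigma-1}\|g\|_{z^\gamma}.
\end{equation}
By scaling, we may take $R=1$ and $\|g\|_{z^\gamma}=1$, so that $\int_h^{2h}|g|\lec h^{1-\gamma}$. For $z\le2$, summing over dyadic intervals gives $|T_1g(z)|\lec1+z^{1-\gamma}\lec z^{\sigma-\gamma}$. Now let $z\in(h,2h)$ with $h\ge1$. By Young's inequality, the contribution of $z'\in(h/2,4h)$ has quadratic mean $O(h^{-\gamma})$, while the remaining part is exponentially small in $h$. This proves \eqref{TR}.

\texttt{Step~3.} Summation over the frequencies.

The mode $k=0$ contributes only to $v_\hh$, and it is bounded as required since $\int_z^\infty w_\gamma^{-1}\lec\rho^{-1}$. For dyadic $R\ge1$, let $\Delta_R$ be the projection onto $R\le|k|<2R$. We have $\rho\lec z^{\gamma-\sigma}$ and $z^\gamma\le w_\gamma$. Thus \eqref{ker}--\eqref{TR} and the Plancherel and Minkowski inequalities give
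\[
\kappa_m\Bigl(R\|\Delta_RZ^mv\|_\rho+\|\Delta_RZ^m(v_3/z)\|_\rho\Bigr)\lec\sum_{j=0}^m2^{j-m}R^\sigma\kappa_j\|\Delta_RZ^j\zeta\|_{w_\gamma}.
\]
The bound on $\tn v_\rho$ follows since $\sum_RR^{\sigma-1}<\infty$. For the other two terms in \eqref{BS}, we split the sum at $R=(j+1)^s$. Using $s\sigma\le1$, we get
\begin{equation}\label{split}
\begin{split}
\sum_RR^\sigma\kappa_j\|\Delta_RZ^j\zeta\|_{w_\gamma}
&\lec(j+1)^{s\sigma}\kappa_j\|Z^j\zeta\|_{w_\gamma}+(j+1)^{s\sigma-s}\kappa_j\|Z^{j+1}\zeta\|_{w_\gamma}\\
&\lec(j+1)\tn\zeta_{w_\gamma},
\end{split}
\end{equation}
which concludes the proof.
\end{proof}

Since we do not know in advance that the Gevrey norm of a regular solution is finite, we need truncated norms. Fix an integer $L\ge8$ with $(L+1)^s\ge N$, and restrict the suprema in $\tn\cdot$ and $\tn\cdot'$ to $m\le L$. Lemma~\ref{L.prod} remains valid, since the factors estimated in $L^\infty$ require at most $L/2+3$ derivatives. So does \eqref{BS} when $v=P_Nv$, since for $j=L$ the second term in \eqref{split} is absent. The constants are independent of $L$ and $N$. We use the truncated norms until the end of the proof of Proposition~\ref{P.ap}.

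\begin{Proposition}\label{P.pre}
Let $u$ be a regular solution with $\|Z^m\omega\|_w<\infty$ for all $m$. Then
\[
\tn{\nabla_\hh p}'_\one\lec\tn\omega_w+\tn\omega_w^2 .
\]
\end{Proposition}

\begin{proof}
The pressure solves $-\Delta p=q$, where $q=P_N(\partial_iu_j\partial_ju_i)$, with $\partial_zp|_{z=0}=-2\nu\mu d$, where $d=\dv_\hh u_\hh|_{z=0}$. Hence, for $k\ne0$,
\begin{equation}\label{pform}
|k|\hat p=\frac12\int_0^\infty\bigl(e^{-|k||z-z'|}+e^{-|k|(z+z')}\bigr)\hat q\,dz'+2\nu\mu e^{-|k|z}\hat d .
\end{equation}
By \eqref{dz}, the expression $\partial_iu_j\partial_ju_i$ is a sum of products of $\nabla_\hh u$ with $\nabla_\hh u$ or $\omega$. With $\rho_0=\min\{z,1\}^\sigma$, Lemma~\ref{L.prod} and \eqref{BS} thus give $\tn q'_{\rho_0}\lec\tn\omega_w^2$.

The integral in \eqref{pform} satisfies \eqref{ker} without the factor $\min\{1,z'/z\}$. As in Step~2 above, the operator with the kernel $e^{-|z-z'|/12}$ is bounded from $\|\cdot\|_{\rho_0}$ to $\|\cdot\|_\one$, because $\sigma<1$. By \eqref{harmless}, the integral therefore contributes $O(\tn\omega_w^2)$. For the last term in \eqref{pform}, we use $\nu|\mu|\le\mu_0$, $|Z_3^ie^{-|k|z}|\le i!$, and
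\[
\|\nabla_\hh^jd\|_{L^2(\TT^2)}\lec\|Z^j\nabla_\hh u\|_\one,
\]
which follows by letting $h\to0$ in the definition of the norm. By \eqref{harmless} and \eqref{BS}, this term contributes $O(\tn\omega_w)$.
\end{proof}

\section{Vorticity Estimates}\label{sec.vor}

We first express $\|\cdot\|_w$ through weights which are compatible with the diffusion.

\begin{Lemma}\label{L.W}
There is a family of bounded weights $W_h(z)$, $h>0$, such that $|zW_h'|\lec W_h$,
\begin{equation}\label{W1}
\|f\|_w^2\lec\sup_{h>0}\int W_h|f|^2\lec\|f\|_w^2,
\end{equation}
and, for all $f\in H^1_0(\Omega)$,
\begin{equation}\label{W2}
\int\partial_zf\,\partial_z(W_hf)\ge c\int W_h\Bigl(|\partial_zf|^2+\frac{|f|^2}{z^2}\Bigr)-C\int W_h|f|^2 .
\end{equation}
The constants depend only on $\sigma$.
\end{Lemma}

\begin{proof}
Let $a=2\sigma-1\in(-1,1)$. We choose $a_-\in(-1,0)$, $a_+\in[0,1)$, and $\theta>0$ so that $a_-<a<a_+$ and
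\begin{equation}\label{theta}
\theta(1-a_\pm-\theta)>\tfrac12a_\pm(a_\pm-1).
\end{equation}
If $a\ge0$, take any $a_+\in(a,1)$, $\theta=(1-a_+)/2$, and $a_-$ close to $0$. If $a<0$, take $a_+=0$, any $a_-\in(-1,a)$, and $\theta<1$ close to $1$. Define
\[
W_h=h^a\min\{(z/h)^{a_+},(z/h)^{a_-}\}\quad(h\le1),
\qquad
W_h=W_1+\frac{h^3z^4}{(z+h)^4}\quad(h>1).
\]
On $(h,2h)$, the function $W_h$ is comparable to $w^2/h$, and the sum of $rW_h(r)/w(r)^2$ over dyadic $r$ is bounded uniformly in $h$. This gives \eqref{W1}.

It suffices to prove \eqref{W2} for $f\in C_c^\infty$. Let $h\le1$, and write $W=W_h$ and $\beta=zW'/W\in\{a_-,a_+\}$. The distribution $W''$ is the sum of $\beta(\beta-1)W/z^2$ and a negative point mass at $z=h$. Hence,
\[
\int\partial_zf\,\partial_z(Wf)\ge\int W|\partial_zf|^2-\frac12\int\beta(\beta-1)W\frac{|f|^2}{z^2}.
\]
On the other hand, expanding $\int W|\partial_zf-\theta f/z|^2\ge0$ and integrating by parts, we get
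\[
\int W|\partial_zf|^2\ge\int\theta(1-\beta-\theta)W\frac{|f|^2}{z^2}.
\]
Since \eqref{theta} is strict, \eqref{W2} follows. For $h>1$, the additional term $\widetilde W=W_h-W_1$ satisfies $|z\widetilde W'|\le4\widetilde W$ and $\widetilde W/z^2\le W_h$, so it is handled by the Cauchy-Schwarz inequality.
\end{proof}

Let $u$ be as in Proposition~\ref{P.ap}. For $\tau_1\le\min\{\tau_0,1/2\}$ and $K\ge1$, set
\[
\tau(t)=\tau_1e^{-Kt},\qquad0\le t\le T=\frac1{2K},
\]
so that $\tau(t)\in[\tau_1/2,\tau_1]$. The norms and the numbers $\kappa_m$ at time $t$ are computed with the radius $\tau(t)$. Define
\begin{align*}
E(t)&=\sup_{t'\le t}\tn{\omega(t')}_w,\\
I(t)&=\sup_{t''\le t}\,\max_{m\le L}\int_0^{t''}(m+1)e^{-Km(t''-t')}\bigl(E+E^2\bigr)(t')\,dt' .
\end{align*}

\begin{Proposition}\label{P.vor}
If $\tau_1$ is sufficiently small, then $E(T)<\infty$ and
\begin{equation}\label{vor}
E(t)\lec M_0+\sqrt t\,E(t)+I(t),\qquad t\in[0,T],
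\end{equation}
where the implicit constant is independent of $\nu$, $N$, $L$, and $K$.
\end{Proposition}

\begin{proof}
\texttt{Step~1.} The equations.

For $\epsilon\in(0,1]$, to be chosen below, let
\[
\chi(z)=e^{-z/(\epsilon\sqrt\nu)},\qquad\eta=\omega_\hh-2\mu\chi u_\hh^\perp .
\]
By \eqref{BC}, the function $\eta$ vanishes on the boundary, and so do its conormal derivatives. From \eqref{NSN} and \eqref{struct}, we obtain
\begin{equation}\label{eta}
\partial_t\eta+P_N(b\cdot Z\eta)-\nu\Delta\eta=F,
\end{equation}
where
\[
F=P_NB_\hh(\nabla_\hh u,\omega)+2\mu\bigl(\chi\nabla_\hh p-(Z_3\chi)P_N(b_3u_\hh)+\nu\chi''u_\hh+2\nu\chi'\partial_zu_\hh\bigr)^\perp .
\]
Since $\dv\omega=0$ and $\dv_\hh u_\hh^\perp=-\omega_3$, we have
\[
\partial_z\omega_3=-\dv_\hh\omega_\hh=-\dv_\hh\eta+2\mu\chi\omega_3 .
\]
We differentiate this identity in $z$ and use it to eliminate $\partial_z^2\omega_3$ from the equation for $\omega_3$, which becomes
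\begin{equation}\label{om3}
\partial_t\omega_3+P_N(b\cdot Z\omega_3)-\nu\Delta_\hh\omega_3=\widetilde F-\nu\dv_\hh G,
\end{equation}
with
\[
\widetilde F=P_NB_3(\nabla_\hh u,\omega)+2\nu\mu\chi'\omega_3,\qquad G=\partial_z\eta+2\mu\chi\omega_\hh .
\]

\texttt{Step~2.} Energy estimates of order $m$.

Fix $h>0$, and write $|f|_h^2=\int W_h|f|^2$. We apply $Z^m$ to \eqref{eta} and test with $W_hZ^m\eta$, which is allowed by \eqref{reg}. The leading transport term equals $-\frac12\int b_3zW_h'|Z^m\eta|^2$. By \eqref{leib},
\[
Z^m\partial_z^2\eta=\partial_z^2Z^m\eta+\partial_z^2r_m,\qquad|\partial_zr_m|\le\sum_{i=1}^m\binom mi2^i|\partial_zZ^{m-i}\eta| .
\]
After an integration by parts, the term with $r_m$ is bounded by
\[
C\nu|\partial_zr_m|_h\bigl(|\partial_zZ^m\eta|_h+|z^{-1}Z^m\eta|_h\bigr),
\]
and the last factor is absorbed by means of \eqref{W2}. Therefore, the quantities
\[
A_m(t)=\sup_{[0,t]}|Z^m\eta|_h+\Bigl(\nu\int_0^t|\partial_zZ^m\eta|_h^2\Bigr)^{1/2}
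\]
satisfy
\begin{equation}\label{Am}
A_m(t)\le C_*|Z^m\eta(0)|_h+C_*\sum_{i=1}^m\binom mi2^iA_{m-i}(t)+C_*\int_0^tS_m(\eta,F),
\end{equation}
where $C_*$ depends only on $\sigma$ and
\[
S_m(f,F)=|Z^mF|_h+|[Z^m,b\cdot Z]f|_h+(1+\|b\|_{L^\infty})|Z^mf|_h .
\]
We treat \eqref{om3} in the same way, integrating the last term by parts in $x_\hh$ and absorbing it into the horizontal dissipation. As $Z^m\partial_z\eta=\partial_z(Z-e_3)^m\eta$, we obtain
\begin{equation}\label{Bm}
\begin{split}
|Z^m\omega_3(t)|_h\lec{}&|Z^m\omega_3(0)|_h+\sum_{i=0}^m\binom miA_{m-i}(t)\\
&+|\mu|\sqrt\nu\Bigl(\int_0^t|Z^m(\chi\omega_\hh)|_h^2\Bigr)^{1/2}+\int_0^tS_m(\omega_3,\widetilde F).
\end{split}
\end{equation}

\texttt{Step~3.} Finiteness of the norms.

Since $u$ has finitely many horizontal modes, \eqref{reg} implies that all conormal derivatives of $u$ are bounded. The same is true for $b_3=-\int_0^1\dv_\hh u_\hh(x_\hh,\lambda z)\,d\lambda$ and, by \eqref{pform}, for $\nabla_\hh p$. Using also \eqref{dz}, we get
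\[
S_m(\eta,F)+S_m(\omega_3,\widetilde F)+|Z^m(\chi\omega_\hh)|_h\le C\Bigl(1+\sum_{l\le m}\bigl(|Z^l\eta|_h+|Z^l\omega_3|_h\bigr)\Bigr),
\]
where $C$ depends on the solution, on $m$, and on the parameters, but not on $h$. By \eqref{Am}, \eqref{Bm}, the Gronwall lemma, and induction on $m$, the quantities $A_m(T)$ and $\sup_{[0,T]}|Z^m\omega|_h$ are bounded uniformly in $h$. Hence $E(T)<\infty$, and Propositions~\ref{P.BS} and~\ref{P.pre} apply.

\texttt{Step~4.} Uniform estimates.

We fix $\tau_1$ so that $C_*(e^{2\tau_1}-1)\le1/2$. The Cauchy estimate gives $|Z^m\chi|\le m!\,e^{-z/(6\epsilon\sqrt\nu)}$. By \eqref{mu}, we thus have
\begin{equation}\label{chi}
\tn\chi_\one+\tn\chi_w\lec1,\qquad\tn{\mu\chi}_w+\tn{\mu Z_3\chi}_w\lec\epsilon^\sigma,\qquad|\mu|\sqrt\nu\le\mu_0 .
\end{equation}
Lemma~\ref{L.prod} and \eqref{BS} allow us to fix $\epsilon$ so that $\tn{2\mu\chi u_\hh}_w\le\frac12\tn\omega_w$. Then
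\begin{equation}\label{etaom}
\tn\eta_w\le2\tn\omega_w,\qquad\tn\omega_w\le2\tn\eta_w+2\tn{\omega_3}_w .
\end{equation}
Observe that $\nu\chi''=\epsilon^{-2}\chi$ and $\nu\mu\chi'=-\epsilon^{-1}\mu\sqrt\nu\chi$. Combining \eqref{chi}, \eqref{dz}, Lemma~\ref{L.prod}, and Propositions~\ref{P.BS} and~\ref{P.pre}, we get
\[
\tn b'_\one\lec E,\qquad\tn F'_w+\tn{\widetilde F}'_w\lec E+E^2 .
\]
Together with \eqref{comm} and \eqref{W1}, this gives
\[
\kappa_m\bigl(S_m(\eta,F)+S_m(\omega_3,\widetilde F)\bigr)\lec(m+1)(E+E^2),\qquad m\le L .
\]
We multiply \eqref{Am} by $\kappa_m(t)$ and use
\[
\kappa_m(t)=e^{-Km(t-t')}\kappa_m(t'),\qquad\kappa_m\binom mi\le\frac{\tau_1^i}{i!}\kappa_{m-i}.
\]
Taking the maximum over $m\le L$, we may absorb the sum in \eqref{Am} by the choice of $\tau_1$, and we find that
\[
\max_{m\le L}\kappa_m(t)A_m(t)\lec M_0+I(t).
\]
Inserting this bound into \eqref{Bm} yields
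\[
\max_{m\le L}\kappa_m(t)|Z^m\omega_3(t)|_h\lec M_0+\sqrt t\,E(t)+I(t).
\]
Finally, we take the supremum in $h$ and use \eqref{W1} and \eqref{etaom} to obtain \eqref{vor}.
\end{proof}

\section{Concluding the a priori estimates and the proof of Theorem~\ref{T1}}\label{sec.ap}

\begin{proof}[Proof of Proposition~\ref{P.ap}]
When $K$ is large, $T$ is small, and \eqref{vor} gives $E\le C_0(M_0+I)$. The function $I$ is continuous, $I(0)=0$, and
\[
I(t)\le\frac2K\bigl(E+E^2\bigr)(t).
\]
Let $M=C_0(M_0+1)$, and take $K\ge4(M+M^2)$. As long as $I\le1$, we have $E\le M$ and thus $I\le1/2$. Hence $E(T)\le M$. Since the constants do not depend on $L$, we may let $L\to\infty$, and the claim follows with $\tau=\tau_1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $u_0^N$ be the Leray projection of $P_Nu_0(x_\hh,z+1/N)$. Then $u_0^N\to u_0$ in $L^2$, and its vorticity is $\omega_0^N=P_N\omega_0(x_\hh,z+1/N)$. In the variable $y=\log z$, the translation is the composition with $y\mapsto\log(e^y+1/N)$. The derivative of this map is analytic and bounded in $|\operatorname{Im}y|<1$, uniformly in $N$. Since $w$ is increasing, the Fa\`a di Bruno formula gives
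\[
\tn{\omega_0^N}_{w,\tau_0'}\lec M_0,
\]
for some $\tau_0'>0$ independent of $N$. In addition, $Z^m\omega_0^N$ is bounded and is $O(z^{-2})$ at infinity. By \eqref{ker} and \eqref{dz}, it follows that $Z^mu_0^N\in H^1$ for all $m$.

For fixed $N$ and $\nu$, we express $\nabla p$ through the Neumann problem in the proof of Proposition~\ref{P.pre}. Then \eqref{NSN} becomes a finite system of one-dimensional heat equations, with Robin or Dirichlet conditions, whose remaining terms form a continuous quadratic polynomial from $P_NH^1$ to $P_NL^2$. This system preserves the divergence-free condition and has a unique local solution in $H^1_tL^2\cap L^2_tH^2$. The solution is global by the energy estimate and the inequality $\|u\|_{L^\infty}^2\le C_N\|u\|_{L^2}\|u\|_{H^1}$.

To verify \eqref{reg}, we use the parameter trick of~\cite{An}. The dilation $u(x_\hh,e^az,t)$ solves a system of the same type, whose coefficients and initial datum depend smoothly on $a$. Its Robin condition becomes the Neumann condition after multiplying the horizontal components by $\exp(-2\mu e^aze^{-z})$. By the implicit function theorem, the dilation is a smooth function of $a$ with values in $H^1_tL^2\cap L^2_tH^2$. Differentiating at $a=0$ gives \eqref{reg}.

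Proposition~\ref{P.ap} and \eqref{equiv} now show that the solutions $u^N$ satisfy \eqref{main1}, uniformly in $N$ and $\nu$. For fixed $\nu$, the energy estimate and the Aubin-Lions lemma give a subsequence converging to a Leray-Hopf solution $u^\nu$, which inherits \eqref{main1}. This solution is bounded. Hence it is continuous in $L^2$, and it is unique by the usual weak-strong uniqueness argument.
\end{proof}

\section{Proofs of Theorems~\ref{T2} and~\ref{T3}}\label{sec.lim}

In this section, $\gamma=7/4$ and $\rho=w_\gamma/w$. We compare two solutions by treating both viscous terms as sources, so that the second condition in \eqref{BC} plays no role.

\begin{Proposition}[Stability]\label{P.st}
Let $\tau\le1/2$, $\nu\in[0,1]$, and $\nu_1,\nu_2\in[0,\nu]$. For $j=1,2$, let $u^j$ solve \eqref{NS} with the viscosity $\nu_j$, and assume that $\|u^j(t)\|_{X^{\alpha,s}_\tau}\le M$ on $[0,T]$. There is $T'>0$, depending only on $\alpha,s,\tau,M$, such that $\zeta=\omega^1-\omega^2$ satisfies
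\begin{equation}\label{stab}
\tn{\zeta(t)}_{w_\gamma,\tau/4}\lec\tn{\zeta(0)}_{w_\gamma,\tau/2}+\nu^{(\gamma-\sigma)/2},\qquad t\le\min\{T,T'\}.
\end{equation}
\end{Proposition}

\begin{proof}
Let $v=u^1-u^2$ and $\delta=\nu^{(\gamma-\sigma)/2}$. By \eqref{struct},
\[
\partial_t\zeta+b^1\cdot Z\zeta=H,
\]
where
\[
H=-(v_\hh,v_3/z)\cdot Z\omega^2+B(\nabla_\hh u^1,\zeta)+B(\nabla_\hh v,\omega^2)+\nu_1\Delta\omega^1-\nu_2\Delta\omega^2 .
\]
We use the weight $w_*=w_\gamma z^2/(z^2+\nu)$. Since $0<\gamma-\sigma<2$, we have
\begin{equation}\label{wstar}
w_*\le w_\gamma\lec w_*+\delta w,\qquad\nu w_*\lec\delta\min\{1,z^2\}w .
\end{equation}
We compute the norms with the radius $\frac\tau2e^{-Kt}$, for $t\le T'=1/(2K)$. With this radius, $\tn{Z^l\omega^j}_w\lec1$ for $l\le2$. Writing $\Delta=\Delta_\hh+z^{-2}(Z_3^2-Z_3)$ and using \eqref{wstar}, we get $\tn{\nu_j\Delta\omega^j}_{w_*}\lec\delta$.

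Let $D$ be the supremum in time of $\tn\zeta_{w_*}$, which is finite since $w_*\lec w$. By \eqref{BS} and \eqref{wstar},
\[
\tn v_\rho+\tn{\nabla_\hh v}'_\rho+\tn{v_3/z}'_\rho\lec D+\delta .
\]
As $w_*\le\rho w$, Lemma~\ref{L.prod} gives $\tn H'_{w_*}\lec D+\delta$.

We apply $Z^m$ to the equation and test with $w_*^2z^{-1}\min\{z/h,h/z\}Z^m\zeta$. There are no boundary terms, since $b^1$ and $w_*Z^m\zeta$ are bounded. Taking the supremum in $h$ and using \eqref{comm}, we obtain
\[
\kappa_m(t)\|Z^m\zeta(t)\|_{w_*}\lec\tn{\zeta(0)}_{w_\gamma,\tau/2}+(D+\delta)\int_0^t(m+1)e^{-Km(t-t')}\,dt' .
\]
The integral is at most $2/K$. For $K$ large, we absorb $D$, and \eqref{stab} follows from \eqref{wstar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $u^1$ and $u^2$ be solutions from Theorem~\ref{T1} with the same datum and with viscosities $\nu_1,\nu_2\le\nu$, and assume $T\le T'$. By \eqref{main1}, \eqref{stab}, and \eqref{sob},
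\begin{equation}\label{zeta}
\sum_k|\hat\zeta(k,z)|\lec\|\zeta(\cdot,z)\|_{H^2(\TT^2)}\lec\nu^{-\sigma/2}\min\bigl\{(z/\sqrt\nu)^{-\sigma},(z/\sqrt\nu)^{-7/4}\bigr\}.
\end{equation}
Using \eqref{ker} with $m=0$, we conclude that
\begin{equation}\label{v}
|u^1-u^2|\lec\int_0^\infty\min\Bigl\{1,\frac{z'}z\Bigr\}\sum_k|\hat\zeta(k,z')|\,dz'\lec\nu^{\alpha/2}\Bigl(1+\frac z{\sqrt\nu}\Bigr)^{-3/4}.
\end{equation}
Thus $u^\nu$ is Cauchy in $C([0,T];L^2)$ and in $L^\infty(\Omega\times(0,T))$ as $\nu\to0$. The limit $u$ solves \eqref{E} and satisfies \eqref{main1}. Letting $\nu_2\to0$ in \eqref{v} gives \eqref{main2}. For the uniqueness, we apply Proposition~\ref{P.st} with $\nu=0$ on successive time intervals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Every pair $(\tilde\alpha,\tilde s)$ on the segment from $(\alpha,s)$ to $(\alpha',s')$ satisfies $\tilde s(1-\tilde\alpha)\le1$, and \eqref{mu} holds with $\tilde\alpha$ in place of $\alpha$. The constants in Theorem~\ref{T1} and Proposition~\ref{P.st} may be chosen uniformly on this segment. Fix $M_0$ so that $\|u(t)\|_{X^{\tilde\alpha,\tilde s}_{\tau_0}}\le M_0-1$ for all these pairs and all $t\le T_1$, and let $T$ be a corresponding time for which both statements apply. Choose $n\ge T_1/T$, set $t_j=jT_1/n$, and let $(\alpha_j,s_j)$, for $0\le j\le n$, divide the segment into equal parts. Write $\sigma_j=1-\alpha_j$.

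We claim that, for small $\nu$,
\begin{equation}\label{ind}
\|u^\nu(t_j)\|_{X^{\alpha_j,s_j}_{\tau_0}}\le M_0,\qquad\tn{(\omega^\n u-\omega)(t_j)}_{w_\gamma,\tau_0}\lec\nu^{(\gamma-\sigma_n)/2},
\end{equation}
where the second norm is taken with the index $s_j$. This is clear for $j=0$.

If \eqref{ind} holds for some $j<n$, then Theorem~\ref{T1} and Proposition~\ref{P.st} give the same bounds on $[t_j,t_{j+1}]$, with larger constants and a smaller radius. Passing to the index $s_{j+1}>s_j$ restores any prescribed radius, at the cost of another constant. This gives the second inequality in \eqref{ind} for $j+1$. Moreover, $w_{\sigma_{j+1}}\le\epsilon w_{\sigma_j}+C_\epsilon w_\gamma$ for every $\epsilon>0$. Hence $u^\nu-u\to0$ in $X^{\alpha_{j+1},s_{j+1}}_{\tau_0}$, uniformly on $[t_j,t_{j+1}]$, and the first inequality in \eqref{ind} holds for $j+1$ when $\nu$ is small.

After $n$ steps, we have the uniform bound on $[0,T_1]$, together with \eqref{zeta} for $\sigma_n=1-\alpha'$ in place of $\sigma$. The rate then follows as in \eqref{v}.
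\end{proof}

\section{Sharpness of the Gevrey index}\label{sec.sharp}

In this section, we consider planar flows on $\TT\times\RR_+$, with the scalar vorticity $\partial_zu_1-\partial_1u_3$. We need a nonlinear instability statement in which the initial perturbation is a multiple of one fixed Gevrey function. Since the usual statements, such as the one in~\cite{G}, control only Sobolev norms, we include a proof. The nonlinear step follows Bardos, Guo, and Strauss~\cite{BGS}.

\begin{Lemma}\label{L.inst}
Let $s_0>1$. There exist a shear flow $U(z)e_1$, a divergence-free field $V_0$ tangent to the boundary, an integer $k\ge1$, and constants $c_0,c_1,\Lambda>0$ with the following properties.
\begin{itemize}
\item[i.] Both fields are smooth and belong to $L^2$. Their vorticities $U'(z)$ and $\operatorname{Re}(e^{ikx_1}g(z))$ are of Gevrey class $s_0$ and are supported in $1\le z\le4$.
\item[ii.] For $\delta\in(0,c_0)$, let $u^\delta$ be the Euler solution with the datum $Ue_1+\delta V_0$, and let $\overline{u^\delta}$ be its mean in $x_1$. Then
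\[
\|(u^\delta-\overline{u^\delta})(T_\delta)\|_{L^2(\TT\times(0,4))}\ge c_1,\qquad T_\delta=\Lambda^{-1}\log(c_0/\delta).
\]
\end{itemize}
\end{Lemma}

\begin{proof}
\texttt{Step~1.} An unstable profile.

For the wave number $1$, the Rayleigh equation with $\phi(0)=0$ reads
\begin{equation}\label{ray}
\phi(z)=-\int_0^\infty G(z,z')\frac{U''(z')\phi(z')}{U(z')-c}\,dz',\qquad G(z,z')=\frac12\bigl(e^{-|z-z'|}-e^{-z-z'}\bigr).
\end{equation}
For Rayleigh's profile $U_0=\min\{1,\max\{3-z,0\}\}$, it has a nonzero solution exactly when
\[
\bigl(1-c-G(2,2)\bigr)\bigl(c-G(3,3)\bigr)=G(2,3)^2 .
\]
This equation has a root with $\operatorname{Im}c>0$, because
\[
1-G(2,2)-G(3,3)=\tfrac12(e^{-4}+e^{-6})<e^{-1}-e^{-5}=2G(2,3).
\]
Let $U$ be the convolution of $U_0$ with a compactly supported mollifier of Gevrey class $s_0$. The operator in \eqref{ray} is compact on $C^{1/2}([1,4])$ and analytic in $c$. As the width of the mollifier tends to zero, this operator stays bounded as a map into the Lipschitz functions and converges, as a map into $L^\infty$, to the one for $U_0$. Hence it converges in norm on $C^{1/2}$, locally uniformly in $\operatorname{Im}c>0$. By the operator form of Rouch\'e's theorem~\cite{GS}, the equation \eqref{ray} has a nonzero solution with $\operatorname{Im}c>0$ when the width is small. We fix such a $U$.

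\texttt{Step~2.} The linearized equation.

Let $v[\zeta]$ be the velocity with the vorticity $\zeta$. On square integrable functions with zero mean in $x_1$, the linearized operator
\[
\mathcal L\zeta=-U\partial_1\zeta+\mathcal K\zeta,\qquad\mathcal K\zeta=-U''v_3[\zeta],
\]
is a compact perturbation of a skew-adjoint operator. Therefore, the essential spectral radius of $e^{t\mathcal L}$ is $1$. By Step~1, there is an eigenvalue $\lambda$ with the largest real part $\Lambda>0$, and $\|e^{t\mathcal L}\|\lec e^{3\Lambda t/2}$.

We may choose an eigenfunction $e^{ikx_1}g(z)$ with $k\ge1$. Then $g=U''\phi/(U-c)$, where $\lambda=-ikc$ and $\phi$ solves a regular differential equation with coefficients of Gevrey class $s_0$. Thus $g$ is as in~(i). Let $V(t)=\operatorname{Re}(e^{\lambda t}v[e^{ikx_1}g])$, normalized so that $\|V(t)\|_{L^2}=e^{\Lambda t}$, and let $V_0=V(0)$.

We also need the bound
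\begin{equation}\label{semi}
\|v[e^{t\mathcal L}\dv F]\|_{L^2}\lec e^{3\Lambda t/2}\|F\|_{L^2}.
\end{equation}
To prove it, note that $\|v[\dv F]\|_{L^2}\le\|F\|_{L^2}$ and that $e^{-tU\partial_1}\dv F=\dv F_t$ with $\|F_t\|_{L^2}\lec(1+t)\|F\|_{L^2}$. Then \eqref{semi} follows from
\[
e^{t\mathcal L}=e^{-tU\partial_1}+\int_0^te^{(t-t')\mathcal L}\mathcal Ke^{-t'U\partial_1}\,dt' .
\]
It also holds for the mean in $x_1$, on which $\mathcal L$ vanishes.

\texttt{Step~3.} The nonlinear equation.

Write $u^\delta=Ue_1+v$. The vorticity $\zeta$ of $v$ satisfies
\[
\partial_t\zeta+u^\delta\cdot\nabla\zeta=-U''v_3,\qquad\text{that is,}\qquad\partial_t\zeta=\mathcal L\zeta-\dv(v\zeta).
\]
Consider the largest interval $[0,t_*]\subset[0,T_\delta]$ on which $\|v(t)\|_{L^2}\le2\delta e^{\Lambda t}$. We have $\|v\|_{L^\infty}\le\epsilon\|\zeta\|_{L^\infty}+C_\epsilon\|v\|_{L^2}$ for every $\epsilon>0$. The first form of the equation therefore gives
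\[
\|\zeta(t)\|_{L^\infty}\le C\delta e^{\Lambda t}+\frac\Lambda2\int_0^t\|\zeta\|_{L^\infty},
\]
and so $\|\zeta(t)\|_{L^\infty}\lec\delta e^{\Lambda t}$. By the second form and \eqref{semi},
\[
\|v(t)-\delta V(t)\|_{L^2}\lec\int_0^te^{3\Lambda(t-t')/2}\delta^2e^{2\Lambda t'}\,dt'\lec\delta^2e^{2\Lambda t}.
\]
If $c_0$ is small, this implies $t_*=T_\delta$. Since $V$ has zero mean in $x_1$ and $\|\delta V(T_\delta)\|_{L^2(\TT\times(0,4))}$ is a fixed positive multiple of $c_0$, it also implies~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
We apply Lemma~\ref{L.inst} with $s_0\in(1,s)$. For large integers $n$ and for $\epsilon_n>0$ to be chosen, let
\[
\delta_n=\exp\bigl(-s(\tau_0kn)^{1/s}\bigr),\qquad u_n(x,t)=\epsilon_nn^{-\alpha}u^{\delta_n}(nx,\epsilon_nn^\sigma t),\qquad u_{0,n}=u_n(\cdot,0).
\]
Then $u_n$ solves \eqref{E}. Its initial vorticity is
\[
\epsilon_nn^\sigma\Bigl(U'(nz)+\delta_n\operatorname{Re}\bigl(e^{iknx_1}g(nz)\bigr)\Bigr),
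\]
and $w\lec n^{-\sigma}$ on its support. The field $Z_3$ commutes with dilations, and $|Z_3^lU'|+|Z_3^lg|\le C^{l+1}(l!)^{s_0}$. Also, $r^j/(j!)^s\le\exp(sr^{1/s})$ for all $r>0$ and $j\ge0$. Hence, by \eqref{leib} and $s_0<s$,
\[
\|u_{0,n}\|_{X^{\alpha,s}_{\tau_0}}\lec\epsilon_n\Bigl(1+\delta_n\exp\bigl(s(\tau_0kn)^{1/s}\bigr)\Bigr)\lec\epsilon_n .
\]
Define
\[
t_n=\epsilon_n^{-1}n^{-\sigma}T_{\delta_n}\lec\epsilon_n^{-1}n^{1/s-\sigma}.
\]
By Lemma~\ref{L.inst}(ii) and the Poincar\'e inequality in $x_1$,
\begin{equation}\label{lower}
\|\partial_1u_n(t_n)\|_{L^\infty}\gtrsim\epsilon_nn^\sigma .
\end{equation}
If $s=1/\sigma$, we take $\epsilon_n$ equal to a small constant, and then $t_n$ is bounded. If $s>1/\sigma$, we take $\epsilon_n=1/\log n$, and then $t_n\to0$ and $u_{0,n}\to0$. This proves the statement for the Euler equations.

Now fix $n$, and let $v=u_n^\nu-u_n$. Since $u_n$ is smooth, the energy estimate and the trace inequality give, on $[0,t_n]$,
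\begin{align*}
\frac12\frac d{dt}\|v\|_{L^2}^2+\nu\|\nabla v\|_{L^2}^2
&=-\int(v\cdot\nabla u_n)\cdot v-\nu\int\nabla u_n:\nabla v-2\nu\mu\int_{\{z=0\}}(u_n+v)\cdot v\\
&\le\nu\|\nabla v\|_{L^2}^2+C_n(1+\nu\mu^2)\|v\|_{L^2}^2+C_n\nu(1+|\mu|).
\end{align*}
Under \eqref{mu}, it follows that $u^\nu_n(t_n)\to u_n(t_n)$ in $L^2$ as $\nu\to0$, uniformly in $\mu$. The lower bound in Lemma~\ref{L.inst}(ii) is stable under this convergence, and $u_n^\nu$ is $2\pi/n$-periodic in $x_1$. Therefore, \eqref{lower} also holds for $u_n^\nu$, with half the constant, when $\nu\le\nu_n$ and $\nu_n$ is sufficiently small.
\end{proof}

\begin{thebibliography}{HQSZ}

\bibitem[An]{An} S.B.~Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect.~A \textbf{115} (1990), 91--107.

\bibitem[A]{A} M.S.~Ayd{\i}n, \emph{Inviscid limit on $L^p$-based Sobolev conormal spaces for the 3D Navier-Stokes equations with the Navier boundary conditions}, arXiv:2502.03599.

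\bibitem[AK1]{AK1} M.S.~Ayd{\i}n and I.~Kukavica, \emph{Uniform bounds and the inviscid limit for the Navier-Stokes equations with Navier boundary conditions}, arXiv:2404.17111.

\bibitem[AK2]{AK2} M.S.~Ayd{\i}n and I.~Kukavica, \emph{Euler equations in Sobolev conormal spaces}, arXiv:2407.18149.

\bibitem[BGS]{BGS} C.~Bardos, Y.~Guo, and W.~Strauss, \emph{Stable and unstable ideal plane flows}, Chinese Ann. Math. Ser.~B \textbf{23} (2002), 149--164.

\bibitem[C]{C} M.P.~Coiculescu, \emph{Non-uniqueness of weak solutions to the unforced two-dimensional Euler equations with vorticity in $L^1\cap L^p$, Part II: The nonlinear construction}, arXiv:2611.10211.

\bibitem[EMS]{EMS} T.M.~Elgindi, R.W.~Murray, and A.R.~Said, \emph{Wellposedness and singularity formation beyond the Yudovich class}, arXiv:2312.17610.

\bibitem[GS]{GS} I.C.~Gohberg and E.I.~Sigal, \emph{An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e}, Math. USSR-Sb. \textbf{13} (1971), 603--625.

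\bibitem[G]{G} E.~Grenier, \emph{On the nonlinear instability of Euler and Prandtl equations}, Comm. Pure Appl. Math. \textbf{53} (2000), 1067--1091.

\bibitem[HQSZ]{HQSZ} T.Y.~Hou, X.~Qin, P.~Song, and W.~Zhang, \emph{Nonuniqueness of the 2D Euler evolutions with $L^1\cap L^p$ vorticity}, arXiv:2610.40553.

\bibitem[IP]{IP} D.~Iftimie and G.~Planas, \emph{Inviscid limits for the Navier-Stokes equations with Navier friction boundary conditions}, Nonlinearity \textbf{19} (2006), 899--918.

\bibitem[IS]{IS} D.~Iftimie and F.~Sueur, \emph{Viscous boundary layers for the Navier-Stokes equations with the Navier slip conditions}, Arch. Ration. Mech. Anal. \textbf{199} (2011), 145--175.

\bibitem[IKS]{IKS} B.~Ingimarson, I.~Kukavica, and M.~Sammartino, \emph{Persistence of conormal analyticity for the Euler equations in the half-space}, arXiv:2610.14408.

\bibitem[KV]{KV} I.~Kukavica and V.~Vicol, \emph{The domain of analyticity of solutions to the three-dimensional Euler equations in a half space}, Discrete Contin. Dyn. Syst. \textbf{29} (2011), 285--303.

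\bibitem[KVW]{KVW} I.~Kukavica, V.~Vicol, and F.~Wang, \emph{The inviscid limit for the Navier-Stokes equations with data analytic only near the boundary}, Arch. Ration. Mech. Anal. \textbf{237} (2020), 779--827.

\bibitem[MR]{MR} N.~Masmoudi and F.~Rousset, \emph{Uniform regularity for the Navier-Stokes equation with Navier boundary condition}, Arch. Ration. Mech. Anal. \textbf{203} (2012), 529--575.

\bibitem[P]{P} M.~Paddick, \emph{Stability and instability of Navier boundary layers}, arXiv:1103.5009.

\bibitem[QR]{QR} L.~Quarisa and J.L.~Rodrigo, \emph{Instability of boundary layers with the Navier boundary condition}, arXiv:2110.11297.

\bibitem[SC]{SC} M.~Sammartino and R.E.~Caflisch, \emph{Zero viscosity limit for analytic solutions of the Navier-Stokes equation on a half-space, I and II}, Comm. Math. Phys. \textbf{192} (1998), 433--461 and 463--491.

\bibitem[TWZ]{TWZ} T.~Tao, W.~Wang, and Z.~Zhang, \emph{Zero-viscosity limit of the Navier-Stokes equations with the Navier friction boundary condition}, arXiv:1805.10063.

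\bibitem[WWX]{WWX} X.-P.~Wang, Y.-G.~Wang, and Z.~Xin, \emph{Boundary layers in incompressible Navier-Stokes equations with Navier boundary conditions for the vanishing viscosity limit}, Commun. Math. Sci. \textbf{8} (2010), 965--998.

\bibitem[Y]{Y} V.I.~Yudovich, \emph{Uniqueness theorem for the basic nonstationary problem in the dynamics of an ideal incompressible fluid}, Math. Res. Lett. \textbf{2} (1995), 27--38.

\end{thebibliography}

\end{document}
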